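\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{{\sf T}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Autocovariance matrices of short-memory time series\\ concentrate at the rate of independent data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the expected spectral norm error of the sample autocovariance matrices of a nonlinear, possibly nonstationary, time series with effective rank $r$. If Wu's functional dependence coefficients are summable, with four moments in each direction and $s>4$ moments in norm, the error is at most of order $\sqrt{r/n}+rn^{2/s-1}$. This is the optimal rate for independent data with the same moments, and summability cannot be relaxed. If the coefficients are subgaussian and decay like $k^{-\alpha}$, the Koltchinskii--Lounici rate $\sqrt{r/n}+r/n$ holds for every $\alpha>1$ and fails at $\alpha=1$. The bounds contain no logarithm, and their constants depend neither on the dimension nor on the lag. We apply them to linear, stochastic volatility and ARCH-type models, and to spectral density estimation.
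\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Y_1,\dots,Y_n$ be consecutive observations of a centered time series in $\R^p$, and let
$\hat\Sigma_m:=(n-m)^{-1}\sum_{t=1}^{n-m}Y_tY_{t+m}^\T$ be the sample autocovariance matrix at lag $m$. We ask how much temporal dependence is allowed if the spectral norm error $\E\|\hat\Sigma_m-\E\hat\Sigma_m\|$ is to remain of the same order as for independent data.

For independent and identically distributed (i.i.d.) data with covariance $\Sigma_0$, the error is governed by the effective rank $r=\tr(\Sigma_0)/\|\Sigma_0\|$. In the subgaussian case \citet{KL} proved
\begin{equation}\label{eq:KL}
\E\|\hat\Sigma_0-\Sigma_0\|\le C\|\Sigma_0\|\Big(\sqrt{\frac rn}+\frac rn\Big),
\end{equation}
with a matching lower bound for Gaussian data. Heavy tails were treated by \citet{Tik}, \citet{AZ} and \citet{JMSW}. If the $L^s$ and $L^2$ norms of linear forms are equivalent for some $s>4$, and $r\le cn$, the last of these papers gives
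\begin{equation}\label{eq:heavy}
\E\|\hat\Sigma_0-\Sigma_0\|\le C\|\Sigma_0\|\Big(\sqrt{\frac rn}+\frac r{n^{1-2/s}}\Big).
\end{equation}

Our starting point is the paper of \citet{HL}. For subgaussian sequences that can be coupled at a geometric rate, they obtained
\begin{equation}\label{eq:HL}
\E\|\hat\Sigma_m-\E\hat\Sigma_m\|\le C_m\|\Sigma_0\|\Big\{\sqrt{\frac{r\log ep}{n-m}}+\frac{r\log ep\,(\log np)^3}{n-m}\Big\}
\end{equation}
by extending the matrix Bernstein inequality of \citet{BMY}. They removed the logarithms for Gaussian sequences. They left open whether the logarithms can be removed for other dependent data, and whether their approach can be carried out under the functional dependence measure of \citet{Wu}, which is the usual framework for nonlinear time series.

Later matrix inequalities for dependent data, such as those of \citet{NSW} for Markov chains, also put a logarithm in the leading term. The closest result without one that we know is due to \citet{NAI}. In its corrected form it gives the rate $\sqrt{r/n}$ when the whole whitened trajectory satisfies a logarithmic Sobolev inequality. This excludes heavy tails and discrete observations. Under functional dependence and related conditions, the standard estimates are entrywise \citep{CXW} or in Hilbert--Schmidt norm \citep{HK}. The former need sparsity to control the spectral norm, and the latter give the rate $r/\sqrt n$.

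We show that short memory has no effect on the rate. Theorem \ref{thm:main} proves the rate in \eqref{eq:heavy}, at every lag, as soon as the functional dependence coefficients are summable. Theorem \ref{thm:sg} proves the rate in \eqref{eq:KL} when the coefficients are subgaussian and decay like $k^{-\alpha}$ with $\alpha>1$. Theorem \ref{thm:lower} shows that summability and the exponent $1$ are the exact thresholds. We assume no stationarity, mixing, linearity, smoothness or independence of coordinates.

The proofs use no matrix Bernstein inequality. We split the series into layers according to how many innovations each layer reads, and estimate products of layers by a variational argument. The subgaussian theorem needs in addition an inequality for the norm of a function of independent variables (Lemma \ref{lem:gibbs}), which we prove by running one sweep of a Gibbs sampler.

Section \ref{sec:thm} states the assumptions and the main results. Section \ref{sec:app} treats specific models and spectral density estimation. Section \ref{sec:proof} contains the proofs.

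\section{Main results}\label{sec:thm}

We write $\|\cdot\|_2$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\|X\|_{L(q)}:=(\E|X|^q)^{1/q}$. Suprema over $u$ or $v$ are taken over the unit sphere. The letters $c,C$ denote positive constants that may change from line to line. They are universal unless a subscript or the text says otherwise.

Let $\{\xi_i\}_{i\in\Z}$ be independent random elements of Polish spaces, called the innovations. We consider series of the form
\[
Y_t=H_t(\{\xi_i\}_{i\in\Z})\in\R^p,\qquad \E Y_t=0,\qquad \E\|Y_t\|_2^2<\infty,
\]
with measurable $H_t$. The series need not be stationary or causal. For a function $F$ of the innovations, let $F^{(i)}$ be its value after $\xi_i$ is replaced by an independent copy $\xi_i'$, and put $\Delta_iF:=F-F^{(i)}$. The size of $\Delta_{t-k}Y_t$ is Wu's functional dependence measure at lag $k$.

Throughout, $r\ge1$ is a fixed number that plays the role of the effective rank. We write $V\in\SG(\sigma)$ if there is a positive semidefinite matrix $\Gamma$ such that
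\[
\|\Gamma\|\le\sigma^2,\qquad \tr(\Gamma)\le\sigma^2r,\qquad \E\exp(w^\T V)\le\exp(w^\T\Gamma w/2)\quad\text{for all } w\in\R^p.
\]
Each upper bound uses one of the following two assumptions.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} There are $s\in(4,\infty)$ and numbers $\theta_k\ge0$ with $\Theta:=\sum_{k\in\Z}\theta_k<\infty$ such that, for all $t,k\in\Z$,
\[
\sup_u\|u^\T\Delta_{t-k}Y_t\|_{L(4)}\le\theta_k,\qquad
\big\|\|\Delta_{t-k}Y_t\|_2\big\|_{L(s)}\le\theta_k\sqrt r.
\]
\item\label{A2} There are $\kappa>0$ and $\alpha>1$ such that $\Delta_{t-k}Y_t\in\SG\big(\kappa(1+|k|)^{-\alpha}\big)$ for all $t,k\in\Z$.
\end{enumerate}

To relate $r$ to the usual effective rank, suppose that all $Y_t$ have covariance $\Sigma_0$ and that $\|w^\T\Delta_{t-k}Y_t\|_{L(s)}\le\delta_k(w^\T\Sigma_0w)^{1/2}$ for all $w$, with summable $\delta_k$. By Minkowski's inequality, \ref{A1} then holds with $\theta_k=\delta_k\|\Sigma_0\|^{1/2}$ and $r=\tr(\Sigma_0)/\|\Sigma_0\|$. Likewise, i.i.d.\ subgaussian data satisfy \ref{A2} with this $r$ and with $\kappa^2$ of order $\|\Sigma_0\|$.

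\begin{theorem}[Proof in Section \ref{sec:pfmain}]\label{thm:main}
Under Assumption \ref{A1}, for all integers $n>m\ge0$,
\[
\E\|\hat\Sigma_m-\E\hat\Sigma_m\|\le C_s\Theta^2\Big\{\sqrt{\frac r{n-m}}+\frac r{(n-m)^{1-2/s}}\Big\}.
\]
\end{theorem}

The dependence enters only through $\Theta$. No rate of decay or monotonicity is required, so long seasonal lags have no cost. The first term dominates when $r\le(n-m)^{1-4/s}$. Compared with \eqref{eq:HL}, geometric decay is replaced by summability and subgaussian tails by finitely many moments, while the logarithms and the dependence of the constant on $m$ disappear.

With subgaussian coefficients we obtain \eqref{eq:KL} for all $r$ and $n$, including the regime in which they are proportional.

\begin{theorem}[Proof in Section \ref{sec:pfsg}]\label{thm:sg}
Under Assumption \ref{A2}, for all integers $n>m\ge0$,
\[
\E\|\hat\Sigma_m-\E\hat\Sigma_m\|\le C_\alpha\kappa^2\Big(\sqrt{\frac r{n-m}}+\frac r{n-m}\Big).
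\]
\end{theorem}

This bound is attained by i.i.d.\ Gaussian data. Since $p$ does not appear, both theorems extend to separable Hilbert spaces by finite-dimensional projection. The next result shows that the rate in Theorem \ref{thm:main} and both decay conditions are sharp.

\begin{theorem}[Proof in Section \ref{sec:pflower}]\label{thm:lower}
Let $r$ be a positive integer.
\begin{enumerate}[label=(\roman*)]
\item For every $s>4$, $\Theta>0$ and $n\ge1$ there is an i.i.d.\ sequence satisfying \ref{A1} with
\[
\E\|\hat\Sigma_0-\E\hat\Sigma_0\|\ge c_s\Theta^2\Big(\sqrt{\frac rn}+\frac r{n^{1-2/s}}\Big).
\]
\item Let $\theta_0=1$, and let $\theta_k\ge0$ satisfy $\sum_{k\ge1}\theta_k^2\le1$. There is a stationary causal series with $\Delta_{t-k}Y_t\in\SG(3\theta_k)$ for all $k\ge0$ such that, for all $n$,
\[
\E\|\hat\Sigma_0-\E\hat\Sigma_0\|\ge c\sqrt{\frac rn}\sum_{1\le k\le n/2}\theta_k .
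\]
\end{enumerate}
\end{theorem}

By (ii), the rate $\sqrt{r/n}$ fails for every such profile that is not summable. The choice $\theta_k=(1+k)^{-1}$ shows that Theorem \ref{thm:sg} is false at $\alpha=1$.

Two cases are not settled here. If subgaussian coefficients are summable but not $O(|k|^{-\alpha})$ for any $\alpha>1$, Theorem \ref{thm:main} gives the rate in \eqref{eq:KL} when $r\le n^{1-\eta}$, for any fixed $\eta>0$. We do not know whether it persists for larger $r$. Also, our results concern functions of independent innovations. They include the VAR and ARCH-type models of \citet{HL}, as described next, but not every sequence satisfying the coupling conditions of that paper.

\section{Applications}\label{sec:app}

We first verify the assumptions for three models. In each, $\{E_t\}$ is a centered i.i.d.\ sequence in $\R^p$ with $\sup_u\|u^\T E_t\|_{L(4)}\le1$ and $\|\|E_t\|_2\|_{L(s)}\le\sqrt r$.

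\begin{theorem}[Proof in Section \ref{sec:pfapp}]\label{thm:models}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Let $Y_t=\sum_{k\in\Z}\Psi_kE_{t-k}$ with $\sum_k\|\Psi_k\|<\infty$. Then \ref{A1} holds with $\theta_k=2\|\Psi_k\|$. If $E_t\in\SG(1)$, then also $\Delta_{t-k}Y_t\in\SG(\theta_k)$.
\item Let $Y_t=W_tE_t$, where $W_t\in[-1,1]$ is a function of a second sequence of innovations, independent of $\{E_t\}$. Suppose $\|\Delta_{t-k}W_t\|_{L(s)}\le w_k$ with $\sum_kw_k<\infty$. Then \ref{A1} holds with $\theta_k=w_k+2\cdot\ind\{k=0\}$. If $E_t\in\SG(1)$ and $|\Delta_{t-k}W_t|\le w_k$ almost surely, then also $\Delta_{t-k}Y_t\in\SG(\theta_k)$.
\item Let $\{Y_t\}$ be the stationary causal solution of $Y_t=AY_{t-1}+H(Y_{t-1})E_t$. Suppose $\|A\|\le a_1$, $\|H(y)\|\le1$ and $\|H(y)-H(y')\|\le a_2r^{-1/2}\|y-y'\|_2$, with $a_1+a_2<1$. Then \ref{A1} holds with $\Theta=2/(1-a_1-a_2)$.
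\end{enumerate}
\end{theorem}

Part (i) contains every stable VAR($d$) model, and part (ii) is a version of the model of \citet{BMY}.

We next consider the spectral density $f(\omega):=(2\pi)^{-1}\sum_{h\in\Z}\Sigma_he^{\mathrm ih\omega}$ of a second-order stationary series, where $\Sigma_h:=\E Y_tY_{t+h}^\T$. For a block length $1\le B\le n$ and $N:=\lfloor n/B\rfloor$, Bartlett's estimator is
\[
\hat f(\omega):=\frac1{2\pi N}\sum_{\ell=1}^NJ_\ell J_\ell^*,\qquad
J_\ell:=B^{-1/2}\sum_{t=(\ell-1)B+1}^{\ell B}Y_te^{-\mathrm it\omega}.
\]

\begin{theorem}[Proof in Section \ref{sec:pfapp}]\label{thm:spec}
If $\{Y_t\}$ is second-order stationary and satisfies \ref{A1}, then
\[
\sup_\omega\E\|\hat f(\omega)-f(\omega)\|\le C_s\Theta^2\Big(\sqrt{\frac rN}+\frac r{N^{1-2/s}}\Big)+\sum_{k,l\in\Z}\theta_k\theta_l\min\Big(1,\frac{|k-l|}B\Big).
\]
\end{theorem}

For fixed $\{\theta_k\}$ and $r=o(n^{1-2/s})$, the bound tends to zero if $B\to\infty$ slowly enough. By the Davis--Kahan theorem, the frequency domain principal components of \citet[Chapter 9]{Bri} are then consistent at every frequency at which the relevant eigengap stays bounded below, whatever the dimension.

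\section{Proofs}\label{sec:proof}

In the proofs of Theorems \ref{thm:main} and \ref{thm:sg} we write $n$ for the number $n-m$ of summands. We use Burkholder's inequality in the following form \citep{Bur}. For martingale differences $d_i$ in a Hilbert space and $2\le q<\infty$,
\begin{equation}\label{eq:burk}
\Big\|\big\|\textstyle\sum_id_i\big\|_2\Big\|_{L(q)}^2\le C_q\sum_i\big\|\|d_i\|_2\big\|_{L(q)}^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

A sequence $Z=(Z_1,\dots,Z_n)$ is \emph{read-$M$} if each $Z_t$ is a function of $\{\xi_i\}_{i\in D_t}$, for deterministic sets $D_t$ such that every $i$ lies in at most $M$ of them. A sequence of random vectors is \emph{standard} if
\[
\sup_u\|u^\T Z_t\|_{L(4)}\le1,\qquad\big\|\|Z_t\|_2\big\|_{L(s)}\le\sqrt r\qquad(1\le t\le n).
\]
For a standard read-$M$ sequence and a unit vector $u$, set
\[
T:=\sqrt{\frac n{Mr}},\qquad x_t:=u^\T Z_t,\qquad x_t^\flat:=x_t\ind\{x_t^2\le T\},\qquad x_t^\sharp:=x_t-x_t^\flat,
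\]
and define
\[
S(Z):=\E\sup_u\sum_{t=1}^n(x_t^\sharp)^2 .
\]
Separating small and large values in this way is classical for independent data; see \citet{ALPT}. The theorem follows from the next two statements.

\begin{proposition}[Proof in Section \ref{sec:aux}]\label{prop:prod}
If $Z$ and $Z'$ are standard, and are read-$M$ and read-$M'$ respectively, then
\[
\E\Big\|\sum_{t=1}^n\big(Z_tZ_t'^\T-\E Z_tZ_t'^\T\big)\Big\|\le C_s\sqrt{nr(M+M')}+\sqrt{S(Z)S(Z')}.
\]
\end{proposition}

\begin{lemma}[Proof in Section \ref{sec:aux}]\label{lem:profile}
Let $Z$ be standard and read-$M$, let $T_1:=\max(T,Mr/n)$, and let $\Lambda\ge1$. Then
\begin{align}
\E\sup_u\sum_t(x_t^\flat)^4&\le Cn,\label{eq:p1}\\
\E\sup_u\sum_t|x_t^\sharp|^{4/3}&\le C_sn^{1/3}(Mr)^{2/3},\label{eq:p2}\\
\E\sup_u\sum_tx_t^2\ind\{T<x_t^2\le\Lambda T_1\}&\le C_s\Lambda^{2/s}\big(\sqrt{nMr}+Mr\big),\label{eq:p3}\\
S(Z)&\le C_s\big(\sqrt{nMr}+Mrn^{2/s}\big).\label{eq:p4}
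\end{align}
\end{lemma}

In Proposition \ref{prop:prod}, each of $S(Z)$ and $S(Z')$ is computed with its own read number. This is what makes the double sum below converge under summability alone.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use a variant of the $m$-dependent approximation of \citet{LXW}, in which the lags are ordered by strength instead of by distance. After an arbitrarily small increase of $\Theta$, we may assume that all $\theta_k$ are positive. Enumerate $\Z$ as $k_1,k_2,\dots$ so that $\theta_{k_1}\ge\theta_{k_2}\ge\cdots$. Let $\cF_{t,i}:=\sigma(\xi_{t-k_1},\dots,\xi_{t-k_i})$, with $\cF_{t,0}$ trivial. Then $Y_t=\sum_{i\ge1}d_{t,i}$, where
\begin{equation}\label{eq:md}
d_{t,i}:=\E(Y_t\mid\cF_{t,i})-\E(Y_t\mid\cF_{t,i-1})=\E(\Delta_{t-k_i}Y_t\mid\cF_{t,i}).
\end{equation}
Put $j_*:=\lfloor\log_2n\rfloor$. For $0\le j\le j_*$, let $I_j$ be the set of integers in $(2^{j-1},2^j]$ and let $M_j:=2^j$. Let $I_{j_*+1}$ be the set of integers above $2^{j_*}$ and let $M_{j_*+1}:=n$. Define
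\[
U_{t,j}:=\sum_{i\in I_j}d_{t,i},\qquad b_j:=C_s\Big(\sum_{i\in I_j}\theta_{k_i}^2\Big)^{1/2}.
\]
By \eqref{eq:burk}, \eqref{eq:md} and \ref{A1}, the constant can be chosen so that $(U_{t,j}/b_j)_{t\le n}$ and $(U_{t+m,j}/b_j)_{t\le n}$ are standard. Both sequences are read-$M_j$. Let $S_j$ be the larger of their two values of $S(\cdot)$.

By monotonicity, $b_j\sqrt{M_j}\le C_s2^{j-1}\theta_{k_{2^{j-1}}}$ for $1\le j\le j_*$. Moreover $\theta_{k_i}\le\Theta/i$, so $\sum_{i>2^{j_*}}\theta_{k_i}^2\le2\Theta^2/n$. Cauchy's condensation inequality now gives
\begin{equation}\label{eq:sumb}
\sum_jb_j\sqrt{M_j}\le C_s\Theta .
\end{equation}
Expand $Y_tY_{t+m}^\T=\sum_{j,l}U_{t,j}U_{t+m,l}^\T$ and apply Proposition \ref{prop:prod} to each pair $(j,l)$. Since $M_j+M_l\le2M_jM_l$, we obtain
\begin{equation}\label{eq:master}
n\,\E\|\hat\Sigma_m-\E\hat\Sigma_m\|\le C_s\Theta^2\sqrt{nr}+\Big(\sum_jb_j\sqrt{S_j}\Big)^2 .
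\end{equation}
By \eqref{eq:p4}, $S_j\le C_sM_j(\sqrt{nr}+rn^{2/s})$. A second use of \eqref{eq:sumb} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sg}}\label{sec:pfsg}

We first record three standard properties of the classes $\SG(\sigma)$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $V\in\SG(\sigma)$ and $V'\in\SG(\sigma')$, then $V\pm V'\in\SG(\sigma+\sigma')$. If they are independent, then $V\pm V'\in\SG(\sqrt{\sigma^2+\sigma'^2})$.
\item\label{S2} The class $\SG(\sigma)$ is closed under conditional expectations.
\item\label{S3} If $V\in\SG(\sigma)$, then $\E\exp\{(u^\T V)^2/(4\sigma^2)\}\le\sqrt2$ for unit $u$, and $\E\exp(\lambda\|V\|_2^2)\le\exp(2\lambda\sigma^2r)$ for $0\le\lambda\le1/(4\sigma^2)$.
\end{enumerate}
The first claim in \ref{S1} is H\"older's inequality, with the matrix $(\sigma+\sigma')(\Gamma/\sigma+\Gamma'/\sigma')$, and the second uses $\Gamma+\Gamma'$. Property \ref{S2} is Jensen's inequality. For \ref{S3}, take an independent standard Gaussian vector $g$ and note that
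\[
\E e^{\lambda\|V\|_2^2}=\E e^{\sqrt{2\lambda}\,g^\T V}\le\E e^{\lambda g^\T\Gamma g}=\det(I-2\lambda\Gamma)^{-1/2}\le e^{2\lambda\tr\Gamma}.
\]
The same computation in one dimension gives the bound for $u^\T V$.

Our task is to remove the factor $n^{2/s}$ from \eqref{eq:p4}, which comes from layers of atypically large norm. The next lemma excludes them. Its point is that $r$ is multiplied only by the sum of the squared influences, while the confidence level $h$ enters additively. A bounded differences estimate would give the product $rh$ instead.

\begin{lemma}[Proof in Section \ref{sec:aux}]\label{lem:gibbs}
Let $F\in\SG(\sigma)$ be a function of $q$ independent variables, and suppose $\Delta_iF\in\SG(\sigma_i)$ for $1\le i\le q$. Then for all $h\ge1$,
\[
\P\Big[\|F\|_2^2>C\Big\{(r+h)\sum_{i=1}^q\sigma_i^2+\sigma^2qh\Big\}\Big]\le e^{-h}.
\]
\end{lemma}

We use it through the following consequence.

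\begin{lemma}[Proof in Section \ref{sec:aux}]\label{lem:lin}
Let $I$ be an interval of $M$ integers. For $1\le t\le n$, let $U_t\in\SG(1)$ be a function of $\{\xi_{t-k}\}_{k\in I}$. Suppose $\Delta_iU_t\in\SG(\omega_{t-i})$ for all $t$ and $i$, and put $\Omega:=\sum_k\omega_k$. Then for every unit vector $a\in\R^n$ and every $h\ge1$,
\[
\P\Big[\Big\|\sum_ta_tU_t\Big\|_2^2>C\big\{\Omega^2(r+h)+M\sqrt{rh}+M^2h\big\}\Big]\le e^{-h}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sg}]
Constants in this proof depend on $\alpha$. We may assume $\kappa=1$ and $\alpha\le2$. Put
\[
\epsilon:=\alpha-1,\qquad\delta:=\epsilon^2/\alpha,\qquad s:=22/\epsilon,
\]
so that $0<\delta\le\epsilon\le1$. By \ref{S3}, Assumption \ref{A1} holds with this $s$ and $\theta_k=C(1+|k|)^{-\alpha}$. We use the layers of Section \ref{sec:pfmain} with the enumeration $0,1,-1,2,-2,\dots$. Then $b_j^2$ is comparable to $M_j^{1-2\alpha}$. By \eqref{eq:master}, it suffices to prove that for every $j$,
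\begin{equation}\label{eq:goal}
b_j^2S_j\le CM_j^{-\delta}\big(\sqrt{nr}+r\big).
\end{equation}
Fix $j$ and write $M=M_j$ and $U_t=U_{t,j}$. The argument for $U_{t+m,j}$ is identical.

\textbf{Case I:} $M\ge n^{1/8}$. This case includes the last layer. We have $b_j^2M\le CM^{-2\epsilon}$ and $n^{2/s}\le M^{16/s}\le M^\epsilon$, so \eqref{eq:goal} follows from \eqref{eq:p4}.

\textbf{Case II:} $M<n^{1/8}$. Now $U_t=\E(Y_t\mid\cF_{t,M})-\E(Y_t\mid\cF_{t,\lfloor M/2\rfloor})$ depends on $M$ consecutive innovations. By \eqref{eq:md}, \ref{S1} and \ref{S2}, we have $U_t\in\SG(CM^{-\epsilon})$. Hence also $\Delta_iU_t\in\SG(CM^{-\epsilon})$.

On the other hand, $\Delta_i\E(Y_t\mid\cF_{t,l})$ is either zero or the conditional expectation of $\Delta_iY_t$ given $\cF_{t,l}$ and $\xi_i'$. Thus $\Delta_iU_t\in\SG(2(1+|t-i|)^{-\alpha})$. Splitting the sum over $k$ at $|k|=M^{\epsilon/\alpha}$, we may therefore take
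\[
\omega_k=C\min\{(1+|k|)^{-\alpha},M^{-\epsilon}\},\qquad\Omega\le CM^{-\delta}.
\]
Apply Lemma \ref{lem:lin} to a constant multiple of $U_t$ and use $M\sqrt{rh}\le r/M+M^3h$. For every unit $a$ and every $h\ge1$,
\begin{equation}\label{eq:fixeda}
\P\Big\{\Big\|\sum_ta_tU_t\Big\|_2^2>C(M^{-\delta}r+M^3h)\Big\}\le e^{-h}.
\end{equation}

Let $A_k$ be the supremum of $\|\sum_ta_tU_t\|_2$ over unit vectors $a$ with at most $k$ nonzero entries. Taking a $1/2$-net on each support, $A_k$ is at most twice a maximum over $\binom nk5^k\le\exp(3\sqrt{nk})$ fixed unit vectors. Apply \eqref{eq:fixeda} to each of them with $h+4\sqrt{nk}$ in place of $h$, and sum over $1\le k\le n$. With probability at least $1-e^{-h}$, we get $A_k^2\le C\{M^{-\delta}r+M^3(h+\sqrt{nk})\}$ for all $k$. Hence there is a random variable $\Xi\ge0$ such that
\[
A_k^2\le\Xi+CM^3\sqrt{nk}\quad\text{for all }k,\qquad\E\Xi\le C(M^{-\delta}r+M^3).
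\]

Let $y>0$ and let $u$ be a unit vector. If exactly $k\ge1$ of the numbers $(u^\T U_t)^2$ exceed $y$, their sum lies between $ky$ and $A_k^2$. It is therefore at most $2A_k^2-ky$. Maximizing over $k$ gives
\[
\E\sup_u\sum_t(u^\T U_t)^2\ind\{(u^\T U_t)^2>y\}\le C\big(M^{-\delta}r+M^3+M^6n/y\big).
\]
Take $y=b_j^2M^{11}T_1$. Since $b_j^2\ge cM^{-3}$, we have $y\ge cM^8T$, so $M^6n/y\le C\sqrt{nr}/M$. Also $M^3\le\sqrt n/M$. Thus the values above $y$ contribute at most the right side of \eqref{eq:goal} to $b_j^2S_j$. By \eqref{eq:p3} with $\Lambda=M^{11}$, the remaining values contribute at most
\[
Cb_j^2M^{22/s}M\big(\sqrt{nr}+r\big)\le CM^{-\epsilon}\big(\sqrt{nr}+r\big).
\]
This proves \eqref{eq:goal} and the theorem.
\end{proof}

\subsection{Proofs of auxiliary results}\label{sec:aux}

We use the entropy inequality
\begin{equation}\label{eq:DV}
\E_Q\varphi\le\KL(Q,P)+\log\E_Pe^\varphi,
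\end{equation}
where $\KL$ denotes relative entropy. We also use the generalized H\"older inequality of \citet{Fin}: if $(\varphi_t)$ is a read-$M$ sequence of nonnegative random variables, then $\E\prod_t\varphi_t\le\prod_t(\E\varphi_t^M)^{1/M}$. It applies to infinitely many innovations, since those read by the same set of indices $t$ can be merged into one.

The next lemma is the variational, or PAC-Bayesian, inequality used for independent data by \citet{CG} and \citet{Zhi}, with Finner's inequality in place of independence. The symbols $\E_g$ and $\E_\xi$ denote integration over an independent standard Gaussian vector $g$ and over the innovations.

\begin{lemma}\label{lem:pac}
For $1\le t\le n$, let $f_t(\vartheta)$ be a bounded measurable function of $\vartheta\in\R^d$ and $\{\xi_i\}_{i\in D_t}$, where every $i$ lies in at most $M$ of the sets $D_t$. Then for every $\gamma>0$,
\[
\E\sup_{\|w\|_2^2\le2}\sum_t\E_g\Big\{f_t(w+\gamma^{-1/2}g)-\log\E_\xi e^{f_t(w+\gamma^{-1/2}g)}\Big\}\le M\gamma .
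\]
\end{lemma}

\begin{proof}
Let $\varphi(\vartheta):=M^{-1}\sum_t\{f_t(\vartheta)-\log\E_\xi e^{f_t(\vartheta)}\}$. Finner's inequality gives $\E_\xi e^{\varphi(\vartheta)}\le1$. Apply \eqref{eq:DV} with $Q=N(w,I/\gamma)$ and $P=N(0,I/\gamma)$, for which $\KL(Q,P)\le\gamma$. The term $\log\E_Pe^\varphi$ does not depend on $w$, and its expectation is at most zero by Jensen's inequality.
\end{proof}

For a standard sequence and a unit vector $u$, put $\eta_t:=r^{-1/2}g^\T Z_t$. Then
\begin{equation}\label{eq:ten}
\E(x_t+\eta_t)^4=\E x_t^4+6r^{-1}\E x_t^2\|Z_t\|_2^2+3r^{-2}\E\|Z_t\|_2^4\le10 .
\end{equation}
We also use that $|x+\eta|\ge|x|$ with probability at least $1/2$ when $x$ is fixed and $\eta$ is symmetric.

\begin{proof}[Proof of Lemma \ref{lem:profile}]
\textbf{Step I: small values.} Apply Lemma \ref{lem:pac} with $\gamma=r$ and $f_t(\vartheta)=\min\{(\vartheta^\T Z_t)^4/T^2,1\}$. At $w=u$ we have $\E_gf_t\ge(x_t^\flat)^4/(2T^2)$. Since $e^z\le1+2z$ on $[0,1]$, \eqref{eq:ten} gives $\E_g\log\E_\xi e^{f_t}\le20/T^2$. So the left side of \eqref{eq:p1} is at most $2T^2Mr+40n=42n$.

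\textbf{Step II: counting large values.} We count exceedances by the variational method, as \citet{AZ} and \citet{OR} do for independent data, with a different smoothing at each height. Let $\tau,R,K>0$ and $\lambda\ge1$. Apply Lemma \ref{lem:pac} with
\[
\gamma=8RK/\tau,\qquad f_t(\vartheta)=\lambda\ind\{(\vartheta^\T Z_t)^2>\tau,\ \|Z_t\|_2^2\le R\}.
\]
At $w=u$ we have $\E_gf_t\ge(\lambda/2)\ind\{x_t^2>\tau,\|Z_t\|_2^2\le R\}$. If $f_t\ne0$, then either $x_t^2>\tau/4$, or a centered Gaussian variable of variance at most $R/\gamma$ exceeds $\sqrt\tau/2$ in absolute value. Hence $\E_g\log\E_\xi e^{f_t}\le e^\lambda(16\tau^{-2}+2e^{-K})$. Since $\P(\|Z_t\|_2^2>R)\le(r/R)^{s/2}$, we get
\begin{equation}\label{eq:count}
\tau\,\E\sup_u\#\{t:x_t^2>\tau\}\le\frac{16MRK}\lambda+\frac{32ne^\lambda}\tau+4n\tau e^{\lambda-K}+n\tau\Big(\frac rR\Big)^{s/2}.
\end{equation}

Put $\rho:=nT_1/(Mr)=\max(T^3,1)$ and $\beta:=2/(s+2)<1/3$. Note that
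\[
Mr\rho^{1/3}=\max\big(\sqrt{nMr},Mr\big)\ge n/T_1 .
\]
For an integer $i\ge0$ choose
\[
\tau=\tau_i:=2^iT_1,\qquad R=r(\rho2^i)^\beta,\qquad\lambda=1+i/4,\qquad K=1+\log(\rho4^i).
\]
Then $n\tau_i=Mr\rho2^i$ and $e^\lambda\le e\,2^{i/2}$. The second and third terms in \eqref{eq:count} are thus at most $CMr\rho^{1/3}2^{-i/2}$. The fourth equals $Mr(\rho2^i)^\beta$. The first is at most
\[
CMr(\rho2^i)^\beta\Big(1+\frac{\log\rho}{1+i}\Big).
\]
To remove the logarithm, let $\beta':=(1/3-\beta)/3$. If $2^i\ge\rho^{\beta'}$, then $\log\rho/(1+i)\le1/\beta'$. Otherwise,
\[
(\rho2^i)^\beta\log\rho\le2^{-i}\rho^{\beta+2\beta'}\log\rho\le C_s2^{-i}\rho^{1/3}.
\]
We have shown that
\begin{equation}\label{eq:window}
\mu_i:=\E\sup_u\sum_tx_t^2\ind\{\tau_i<x_t^2\le2\tau_i\}\le C_sMr\big\{\rho^{1/3}2^{-i/2}+(\rho2^i)^\beta\big\}.
\end{equation}

\textbf{Step III: summation.} The range $T<x_t^2\le T_1$ is empty unless $T_1=Mr/n$. It therefore contributes at most $Mr$ to $\sum_tx_t^2$ and at most $n^{1/3}(Mr)^{2/3}$ to $\sum_t|x_t|^{4/3}$. Since $\beta<1/3$, \eqref{eq:window} gives
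\[
\sum_{i\ge0}\tau_i^{-1/3}\mu_i\le C_sMr(\rho/T_1)^{1/3}=C_sn^{1/3}(Mr)^{2/3},
\]
which proves \eqref{eq:p2}. Summing \eqref{eq:window} over $2^i<\Lambda$ proves \eqref{eq:p3}, because $\beta\le2/s$.

Finally, let $\tau_*:=rn^{2/s}$. If $\tau_i<\tau_*$, then $\rho2^i\le n^{1+2/s}$, so $(\rho2^i)^\beta\le n^{2/s}$. The sum of \eqref{eq:window} over these $i$ is at most $C_s(Mr\rho^{1/3}+Mrn^{2/s})$. The values $x_t^2>\tau_*$ contribute at most
\[
\sum_t\E\|Z_t\|_2^2\ind\{\|Z_t\|_2^2>\tau_*\}\le nr^{s/2}\tau_*^{1-s/2}=rn^{2/s}.
\]
This proves \eqref{eq:p4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prod}]
For unit vectors $u,v$, write $x_t=u^\T Z_t$ and $x_t'=v^\T Z_t'$. Let $X_t:=x_t+\eta_t$ and $X_t':=x_t'+\eta_t'$, where $\eta_t':=r^{-1/2}g'^\T Z_t'$ and $g'$ is an independent copy of $g$. Here $\E_g$ integrates over both. Put $L:=\sqrt{n/\{(M+M')r\}}$, and let $\psi$ be the projection of $\R$ onto $[-L,L]$. Then $|z-\psi(z)|=(|z|-L)_+\le z^2/L$.

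The sequence of pairs $(Z_t,Z_t')$ is read-$(M+M')$. Apply Lemma \ref{lem:pac} with $\gamma=r$, $w=(u,v)$ and $f_t(\vartheta,\vartheta')=\psi(\vartheta^\T Z_t\,\vartheta'^\T Z_t')/L$. Since $e^z\le1+z+z^2$ on $[-1,1]$,
\[
\log\E_\xi e^{f_t}\le L^{-1}\E_\xi X_tX_t'+2L^{-2}\E_\xi(X_tX_t')^2 .
\]
We have $\E_gX_tX_t'=x_tx_t'$, and $\E(X_tX_t')^2\le10$ by \eqref{eq:ten}. Hence
\begin{equation}\label{eq:bulk}
\E\sup_{u,v}\sum_t\big\{\E_g\psi(X_tX_t')-u^\T\E(Z_tZ_t'^\T)v\big\}\le L(M+M')r+\frac{20n}L=\frac{21n}L .
\end{equation}

It remains to bound the sum of $x_tx_t'-\E_g\psi(X_tX_t')\le\E_g(|X_tX_t'|-L)_+$. Put $\bar X_t:=x_t^\flat+\eta_t$ and $\bar X_t':=x_t'^\flat+\eta_t'$, each sequence being cut at its own threshold. Then
\[
(|X_tX_t'|-L)_+\le L^{-1}(\bar X_t^4+\bar X_t'^4)+|x_t^\sharp\bar X_t'|+|\bar X_tx_t'^\sharp|+|x_t^\sharp x_t'^\sharp| .
\]
By \eqref{eq:p1} and $\E\eta_t^4\le3$, we have $\E\sup_u\sum_t\E_g\bar X_t^4\le Cn$, and the same holds for $\bar X_t'$. Apply $\E\sup_{u,v}\sum_t\E_g$ to the four terms above. The first gives at most $Cn/L$. By H\"older's inequality and \eqref{eq:p2}, the second gives at most
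\[
C_s\big\{n^{1/3}(Mr)^{2/3}\big\}^{3/4}n^{1/4}=C_s\sqrt{nMr}.
\]
Similarly, the third gives at most $C_s\sqrt{nM'r}$. By the Cauchy--Schwarz inequality, the fourth gives at most $\sqrt{S(Z)S(Z')}$. Adding \eqref{eq:bulk} and noting that $n/L=\sqrt{nr(M+M')}$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
Let $\mu=\mu_1\otimes\dots\otimes\mu_q$ be the law of the variables. Fix $\tau>0$, let $A:=\{\|F\|_2^2>\tau\}$, and suppose that $\mu(A)\ge e^{-h}$. It suffices to show that
\begin{equation}\label{eq:tau}
\tau\le16(2h+r/2)\sum_i\sigma_i^2+8\sigma^2\{(q+1)h+1\}.
\end{equation}
We construct two random points of $A$ that are nearly independent, but at which the values of $F$ are close.

\textbf{Step I: a Gibbs sweep.} Let $\nu:=\mu(\cdot\mid A)$ and $X^0\sim\nu$. For $i=1,\dots,q$, obtain $X^i$ from $X^{i-1}$ by redrawing coordinate $i$ from its conditional law under $\nu$ given the other coordinates. This defines a Markov chain, and every $X^i$ has law $\nu$.

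The conditional law has density $\ind_A/\pi_i$ with respect to $\mu_i$, where $\pi_i:=\int\ind_A\,d\mu_i$ does not depend on coordinate $i$. By Jensen's inequality,
\[
\E_\nu\log(1/\pi_i)\le\log\E_\nu(1/\pi_i)=\log\{\mu(\pi_i>0)/\mu(A)\}\le h .
\]
Also $\KL(\nu,\mu)\le h$. So the joint law of $X^{i-1}$ and the new $i$th coordinate has relative entropy at most $2h$ with respect to $\mu\otimes\mu_i$.

The point $X^q$ consists of the $q$ new coordinates, so $(X^0,X^q)$ determines the whole path. The density of this pair with respect to $\mu\otimes\mu$ is $\mu(A)^{-1}\ind_A(X^0)\prod_i(\ind_A/\pi_i)(X^i)$. Its relative entropy is therefore at most $(q+1)h$.

Let $e(x):=F(x)/\|F(x)\|_2$, with $e(x):=0$ if $F(x)=0$. By \eqref{eq:DV} and \ref{S3}, the two entropy bounds give
\begin{align}
\E\|F(X^i)-F(X^{i-1})\|_2^2&\le4\sigma_i^2(2h+r/2),\label{eq:step}\\
\E\{e(X^0)^\T F(X^q)\}^2&\le4\sigma^2\{(q+1)h+1\}.\label{eq:cross}
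\end{align}

\textbf{Step II: the displacement.} We use a forward and backward martingale decomposition, as in \citet{LZ} and \citet{NPSS}. Let $P_iF$ be the conditional expectation of $F$ under $\nu$ given all coordinates except the $i$th. It takes the same value at $X^{i-1}$ and $X^i$. Hence $F(X^i)-F(X^{i-1})=d_i-d_i'$, where
\[
d_i:=(F-P_iF)(X^i),\qquad d_i':=(F-P_iF)(X^{i-1}).
\]
Given their common coordinates, $X^{i-1}$ and $X^i$ are independent and identically distributed. Therefore $\E\|d_i\|_2^2+\E\|d_i'\|_2^2=\E\|d_i-d_i'\|_2^2$. Together with the Markov property, it also follows that
\[
\E(d_i\mid X^0,\dots,X^{i-1})=0,\qquad\E(d_i'\mid X^i,\dots,X^q)=0 .
\]
So the $d_i$ are mutually orthogonal, and so are the $d_i'$. With \eqref{eq:step},
\begin{equation}\label{eq:disp}
\E\|F(X^q)-F(X^0)\|_2^2\le2\sum_i\E\|d_i-d_i'\|_2^2\le8(2h+r/2)\sum_i\sigma_i^2 .
\end{equation}
Finally,
\[
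\sqrt\tau\le\|F(X^0)\|_2\le\|F(X^0)-F(X^q)\|_2+|e(X^0)^\T F(X^q)| .
\]
Square, take expectations, and use \eqref{eq:cross} and \eqref{eq:disp}. This gives \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Cut $\{1,\dots,n\}$ into consecutive blocks of length $M$, the last possibly shorter. At the cost of a larger constant, we may assume that $a$ is supported on blocks of one parity. Let $a^\ell$ be the restriction of $a$ to block $\ell$, and let $V_\ell:=\sum_ta_t^\ell U_t$. The $V_\ell$ are independent, and each depends on at most $2M$ innovations. By \ref{S1},
\[
V_\ell\in\SG\big(\sqrt M\|a^\ell\|_2\big),\qquad\Delta_iV_\ell\in\SG(\sigma_{\ell,i}),\qquad\sigma_{\ell,i}:=\sum_t|a_t^\ell|\omega_{t-i}.
\]
Young's inequality gives $\sum_i\sigma_{\ell,i}^2\le\Omega^2\|a^\ell\|_2^2$. By Lemma \ref{lem:gibbs},
\[
\|V_\ell\|_2^2\le C\|a^\ell\|_2^2\{\Omega^2r+(\Omega^2+M^2)\zeta_\ell\}
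\]
for random variables $\zeta_\ell\ge0$ with $\E e^{\zeta_\ell/2}\le C$. By convexity, $\sum_\ell\|a^\ell\|_2^2\zeta_\ell$ satisfies the same exponential moment bound. Hence $\sum_\ell\|V_\ell\|_2^2\le C\{\Omega^2(r+h)+M^2h\}$ with probability at least $1-e^{-h}/2$.

For $O:=\sum_{\ell\ne\ell'}V_\ell^\T V_{\ell'}$ we decouple as in \citet{RV}. Let $D$ be a uniformly random set of blocks and let $V_D:=\sum_{\ell\in D}V_\ell$, so that $O=4\E_DV_D^\T V_{D^c}$. For fixed $D$, the vectors $V_D$ and $V_{D^c}$ are independent, and they belong to $\SG(\sqrt M)$ by \ref{S1}. For $0\le\lambda\le1/(6M)$, Jensen's inequality and \ref{S3} give
\[
\E e^{\lambda O}\le\E e^{4\lambda V_D^\T V_{D^c}}\le\E e^{8\lambda^2M\|V_D\|_2^2}\le e^{16\lambda^2M^2r}.
\]
Thus $O\le CM(\sqrt{rh}+h)$ with probability at least $1-e^{-h}/2$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pflower}

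\begin{proof}
(i) Let the $Y_t$ be i.i.d.\ copies of $(G,n^{1/s}\chi\varepsilon)\in\R^{2r}$. Here $G\sim N(0,I_r)$, $\chi$ is Bernoulli with mean $1/n$, $\varepsilon$ is uniform on $\{-1,1\}^r$, and the three are independent. Since $n^{1/s-1/4}\le1$, Assumption \ref{A1} holds with $\theta_0=C_s$ and all other coefficients zero.

By Theorem 4 of \citet{KL}, the first diagonal block of $\hat\Sigma_0$ has expected error at least $c\sqrt{r/n}$. The second diagonal block has mean $n^{2/s-1}I_r$. With probability at least $1-1/e$, some $\chi_t$ equals one, and then this block has norm at least $rn^{2/s-1}$. Its expected error is therefore at least $c(r-1)n^{2/s-1}$. Since $n^{2/s-1}\le\sqrt{r/n}$, the claim follows after rescaling $Y_t$.

(ii) Let $\xi_t=(\varepsilon_t,G_t)$, with independent uniform signs $\varepsilon_t$ and vectors $G_t\sim N(0,I_r)$. Put
\[
V_t:=\sum_{k\ge1}\theta_kG_{t-k},\qquad Y_t:=\varepsilon_t(1,V_t)\in\R^{1+r}.
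\]
For $k\ge1$, $\Delta_{t-k}Y_t$ is Gaussian with covariance $\mathrm{diag}(0,2\theta_k^2I_r)$. The vector $\Delta_tY_t$ satisfies the subgaussian bound with $\Gamma=4I_{1+r}$. Hence $\Delta_{t-k}Y_t\in\SG(3\theta_k)$ for all $k\ge0$.

The off-diagonal block of $\hat\Sigma_0-\E\hat\Sigma_0$ is $n^{-1}\sum_{t=1}^nV_t$. The sum has law $N(0,\varsigma^2I_r)$. Keeping only the terms $G_i$ with $0\le i\le n/2$ gives $\varsigma^2\ge(n/2)(\sum_{1\le k\le n/2}\theta_k)^2$. The expected norm of the block is at least $c\varsigma\sqrt r/n$, as required.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:app}}\label{sec:pfapp}

\begin{proof}[Proof of Theorem \ref{thm:models}]
In (i), $\Delta_{t-k}Y_t=\Psi_k(E_{t-k}-E_{t-k}')$. Both claims follow, since $\tr(\Psi_k\Gamma\Psi_k^\T)\le\|\Psi_k\|^2\tr(\Gamma)$.

In (ii), let $\xi_i$ consist of $E_i$ and the $i$th innovation of $W$. For $k\ne0$ we have $\Delta_{t-k}Y_t=(\Delta_{t-k}W_t)E_t$, and the two factors are independent. For $k=0$, the vector $\Delta_tY_t$ is a difference of two vectors distributed as $W_tE_t$. Conditioning on the scalar factors proves both claims.

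In (iii), the recursion is a contraction in $L(s)$ with ratio $a:=a_1+a_2$. So the causal solution exists, and it is centered because $\E Y_t=A\,\E Y_t$. Let $y_k$ and $z_k\sqrt r$ be the left sides of the two inequalities in \ref{A1}. They vanish for $k<0$, and $y_0,z_0\le2$. For $k\ge1$, the independence of $E_t$ from the past gives
\[
z_k\le az_{k-1},\qquad y_k\le a_1y_{k-1}+a_2z_{k-1}.
\]
By induction, $y_k,z_k\le2a^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Regard $\tilde Y_\ell:=(\mathrm{Re}\,J_\ell,\mathrm{Im}\,J_\ell)\in\R^{2p}$ as a time series whose $\ell$th innovation is the block $\{\xi_i:(\ell-1)B<i\le\ell B\}$. Let $\tilde\theta_k:=\sum_{|j-kB|<B}\theta_j$, so that $\sum_k\tilde\theta_k\le2\Theta$. If $i$ lies in block $\ell-k$, the triangle inequality shows that $\Delta_i\tilde Y_\ell$ satisfies the two bounds in \ref{A1} with coefficient $B^{-1/2}\tilde\theta_k$.

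Subtract from $\tilde Y_\ell$ its conditional expectation given the innovations outside block $\ell-k$. As in \eqref{eq:md}, the result is a sum of $B$ martingale differences, each a conditional expectation of one such $\Delta_i\tilde Y_\ell$. By \eqref{eq:burk}, it satisfies the two bounds with coefficient $C_s\tilde\theta_k$. Resampling the whole block changes $\tilde Y_\ell$ by a difference of two vectors with this law. Hence $\{\tilde Y_\ell\}$ satisfies \ref{A1} with $C_s\Theta$ in place of $\Theta$. Since $J_\ell=(I_p,\mathrm iI_p)\tilde Y_\ell$, Theorem \ref{thm:main} bounds $\E\|\hat f(\omega)-\E\hat f(\omega)\|$ by the first term in the statement.

For the bias, we have $\E\hat f(\omega)=(2\pi)^{-1}\sum_h(1-|h|/B)_+\Sigma_he^{\mathrm ih\omega}$. Expand $Y_t$ and $Y_{t+h}$ in martingale differences along the filtration $\sigma(\xi_j:j\le i)$. Orthogonality and \ref{A1} give $\|\Sigma_h\|\le\sum_k\theta_k\theta_{k+h}$. Summing over $h$ gives the second term.
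\end{proof}

\end{document}
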